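\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ZFC}{ZFC}
\DeclareMathOperator{\SCH}{SCH}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\ITP}{ITP}
\DeclareMathOperator{\ISP}{ISP}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Pk}{\mathcal{P}_\kappa}
\newcommand{\YY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The strong tree property and SCH]{The strong tree property and the
singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ have the strong tree property, and assume that $\kappa$ is weakly
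inaccessible, or that simultaneous stationary reflection at $\kappa$ holds or
can be forced. We show that $\Pk(\lambda)$ has a cofinal subset of size
$\lambda$ for every regular $\lambda\geq\kappa$, so that the singular cardinal
hypothesis holds above $\kappa$. In particular, the strong tree property and
simultaneous reflection at $\aleph_2$ together imply $\SCH$. We reach the same
conclusion when $\kappa$ is strongly compact in an inner model with a weak
covering property. This extends Solovay's theorem, and settles in these cases
the question whether $\SCH$ can fail above a cardinal with the strong tree
property. It follows that none of these cardinals has the strong tree property
if the tree property holds at all regular even cardinals.
\end{abstract}

\maketitle

\section{Introduction}

The tree property is the part of weak compactness that a small cardinal can
have, and the strong tree property plays the same role for strong compactness.
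Let $\kappa$ be a regular uncountable cardinal. The tree property holds at
$\kappa$ if every tree of height $\kappa$ with levels of size less than
$\kappa$ has a cofinal branch.

For a set $Z$, a \emph{$\Pk(Z)$-list} is a family
$\langle d_y: y\in\Pk(Z)\rangle$ with $d_y\subseteq y$. Its \emph{level} at $y$
is $\{d_{y'}\cap y: y\subseteq y'\in\Pk(Z)\}$. The list is \emph{thin} if every
level has size less than $\kappa$. A \emph{cofinal branch} is a set
$b\subseteq Z$ such that, for each $y$, the set $b\cap y$ belongs to the level
at $y$. We write $\TP(\kappa,\lambda)$ for ``every thin $\Pk(\lambda)$-list has
a cofinal branch'', and $\kappa$ has the \emph{strong tree property} if this
holds for all $\lambda\geq\kappa$. Three classical theorems of $\ZFC$ form the
background of this paper.
\begin{itemize}
\item An inaccessible cardinal has the strong tree property if and only if it
is strongly compact (Jech \cite{jech73}).
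\item If $\kappa$ is strongly compact, then $\lambda^{<\kappa}=\lambda$ for all
regular $\lambda\geq\kappa$. Hence $\SCH$ holds above $\kappa$, that is,
$2^\theta=\theta^+$ for every singular strong limit $\theta>\kappa$
(Solovay \cite{solovay}).
\item If $2^\theta=\theta^+$, then the tree property fails at $\theta^{++}$
(Specker \cite{specker}).
\end{itemize}

Magidor asked whether the tree property can hold at every regular cardinal
above $\aleph_1$. By Specker's theorem, this requires $\SCH$ to fail at every
singular strong limit. Golshani \cite{golshani} obtained the tree property at
all regular even cardinals, meaning the regular $\aleph_\alpha$ with $\alpha$
even. Cummings, Hayut, Magidor, Neeman, Sinapova and Unger \cite{six-long}
obtained it at all regular cardinals in an interval that starts at $\aleph_2$
and goes past $\aleph_{\omega^2+2}$, with $\aleph_{\omega^2}$ strong limit.

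The same problem has been posed for the strong tree property, and for the
super tree property $\ITP$, which implies it. Wei{\ss} \cite{weiss} obtained
$\ITP$ at $\aleph_2$, Fontanella \cite{fontanella} and Unger \cite{unger} at
all $\aleph_n$ with $1<n<\omega$, Hachtman and Sinapova \cite{hs-super} at
$\aleph_{\omega+1}$, and Adkisson \cite{adkisson-segments} on countable
segments of successors of singular cardinals. By \cite{six-itp}, $\ITP$ can
hold at $\theta^+$ while $\SCH$ fails at $\theta$. To continue an interval of
such cardinals past the double successor of a singular strong limit, one needs
a positive answer to the following question (see \cite{hs-sch} and
\cite[Question 1.1]{adkisson-narrow}).

\begin{question}\label{question}
Can $\SCH$ fail above a cardinal with the strong tree property?
\end{question}

Several related principles are known to imply $\SCH$. Viale \cite{viale-pfa}
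proved this for the proper forcing axiom, and the work of Viale
\cite{viale-guessing} and Krueger \cite{krueger} gives it for the principle
$\ISP$. Lambie-Hanson \cite{lh-narrow} derived it from a two-cardinal narrow
system property. These principles provide branches through objects which need
not be thin. As Adkisson \cite{adkisson-narrow} explains, this is what prevents
the argument from applying to the strong tree property, and
Question~\ref{question} is recorded there as open even for $\ITP$.

First we consider hypotheses on $\kappa$ alone. Let $\SR(\kappa)$ say that
there is a stationary $S\subseteq\kappa$ such that, for every family of fewer
than $\kappa$ stationary subsets of $S$, some $l<\kappa$ of uncountable
cofinality has stationary intersection with every member of the family. We call
$\SR(\kappa)$ \emph{forceable} if it holds in some generic extension, possibly
the trivial one, in which $\kappa$ is still regular. Let $u(\kappa,\lambda)$ be
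the least size of a cofinal subset of $(\Pk(\lambda),\subseteq)$.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a regular uncountable cardinal. Assume that $\kappa$ is weakly
inaccessible or that $\SR(\kappa)$ is forceable. Then:
\begin{enumerate}
\item[(a)] If $\lambda\geq\kappa$ is regular and $\TP(\kappa,\lambda)$ holds,
then $u(\kappa,\lambda)=\lambda$ and
$\lambda^{<\kappa}=\lambda\cdot 2^{<\kappa}$.
\item[(b)] If $\theta>\kappa$ is a singular strong limit cardinal and
$\TP(\kappa,\theta^+)$ holds, then $2^\theta=\theta^+$.
\end{enumerate}
In particular, if $\kappa$ has the strong tree property, then $\SCH$ holds
above $\kappa$.
\end{theorem}

The cardinal $\theta$ in (b) is arbitrary. It may be a fixed point of the aleph
function, or a limit of large cardinals. At $\aleph_2$ we get the full form of
$\SCH$.

\begin{corollary}\label{cor:aleph2}
If $\aleph_2$ has the strong tree property and $\SR(\aleph_2)$ is forceable,
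then $\theta^{\cf(\theta)}=\theta^+$ for every singular cardinal $\theta$ with
$2^{\cf(\theta)}<\theta$.
\end{corollary}

\begin{remark}
The principle $\SR(\aleph_2)$ follows from Martin's Maximum \cite{fms}, and it
is consistent relative to a weakly compact cardinal (see \cite{magidor}). It
depends only on $\mathcal P(\omega_2)$. Thus no way of violating $\SCH$ over a
model of $\SR(\aleph_2)$ without adding subsets of $\omega_2$ can leave
$\aleph_2$ with the strong tree property.
\end{remark}

Next we consider the usual way of producing the strong tree property at the
successor of a regular cardinal, which is to collapse a large cardinal. Here no
reflection hypothesis is needed.

\begin{theorem}\label{thm:inner}
Let $\kappa\leq\lambda$ be regular cardinals, and let $M$ be an inner model of
$\ZFC$ in which $\kappa$ is strongly compact. Assume that every
$\delta<\lambda$ of cofinality $\kappa$ has an unbounded subset, each proper
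initial segment of which is contained in a member of $\Pk(\delta)^M$. If
$\TP(\kappa,\lambda)$ holds, then:
\begin{enumerate}
\item[(a)] $u(\kappa,\lambda)=\lambda$.
\item[(b)] $2^\theta=\theta^+$ for every singular strong limit $\theta$ with
$\kappa<\theta<\lambda$.
\end{enumerate}
\end{theorem}

The assumption on the ordinals $\delta$ holds if every set of fewer than
$\kappa$ ordinals is covered by a set in $M$ of size less than $\kappa$. Once
it holds, it passes to every extension in which $\kappa$ is regular and no new
ordinal below $\lambda$ has cofinality $\kappa$. So it is not disturbed by
changing the cofinalities of larger cardinals to $\omega$.

Finally we draw the consequences for the strong form of Magidor's problem.

\begin{theorem}\label{thm:global}
Assume that the tree property holds at all regular even cardinals, and let
$\kappa$ be a regular uncountable cardinal with the strong tree property. Then:
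\begin{enumerate}
\item[(a)] $\kappa$ is a successor cardinal.
\item[(b)] $\SR(\kappa)$ fails in every generic extension in which $\kappa$ is
regular.
\item[(c)] For some $\theta$ with $\cf(\theta)<\kappa<\theta$, the set
$S^{\theta^+}_\kappa$ is not in the approachability ideal $I[\theta^+]$.
\end{enumerate}
In particular, the strong tree property at all uncountable regular even
cardinals is inconsistent with $\SR(\aleph_2)$, and also with the existence of
a weakly inaccessible cardinal.
\end{theorem}

We do not answer Question~\ref{question} for every successor cardinal, and we
do not refute the strong form of Magidor's problem in $\ZFC$ alone. The case
that remains is that of a cardinal satisfying (a)--(c) of
Theorem~\ref{thm:global}. Remark~\ref{rem:limit} explains why the method stops
there.

The proofs end with the covering argument of \cite{viale-pfa}. What is new is
the construction of a covering matrix which gives a \emph{thin} list. Its
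entries come from elementary submodels, and the main step is to show that these
models have fewer than $\kappa$ traces on each set of size less than $\kappa$,
although such a set may have $\kappa$ or more subsets.

Sections \ref{sec:stabilization} and \ref{sec:models} contain the preliminary
work: the first shows that certain increasing sequences take few values, and
the second introduces the models. Theorem~\ref{thm:main} and
Corollary~\ref{cor:aleph2} are proved in Section~\ref{sec:main},
Theorem~\ref{thm:inner} in Section~\ref{sec:inner}, and
Theorem~\ref{thm:global} in Section~\ref{sec:global}.

Throughout, $\kappa$ is a regular uncountable cardinal, and a set is
\emph{small} if it has size less than $\kappa$. A cardinal $\theta$ is
\emph{$\kappa$-singular} if $\cf(\theta)<\kappa<\theta$. We write
$S^\lambda_\rho$ for the set of ordinals below $\lambda$ of cofinality $\rho$.

\section{Some stabilization lemmas}\label{sec:stabilization}

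When a covering matrix is restricted to a small set, its columns form a
sequence which increases modulo bounded sets. We will need such a sequence to
take fewer than $\kappa$ values modulo bounded sets. In this section we give
three sufficient conditions for this. None of them involves the tree property.

Fix a $\kappa$-singular cardinal $\theta$ and let $\sigma=\cf(\theta)$. For a
set $x$ and $t,t'\subseteq\sigma\times x$, write $t\subseteq^*t'$ if
$t\setminus t'\subseteq i\times x$ for some $i<\sigma$. Write $t=^*t'$ if
$t\subseteq^*t'$ and $t'\subseteq^*t$.

\begin{definition}\label{def:tame}\
\begin{enumerate}
\item[(a)] A \emph{guide} for $\theta$ is a sequence
$\vec c=\langle c_\eta:\eta<\theta^+\rangle$ with $c_\eta\subseteq\eta$ and
$|c_\eta|<\theta$. It is a \emph{club guide} if $c_\eta$ is club in $\eta$ for
every limit $\eta$.
\item[(b)] A \emph{$\vec c$-chain on $x$} is a sequence
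$\langle t_\xi:\xi<\theta^+\rangle$ of subsets of $\sigma\times x$ such that,
for all $\eta<\theta^+$,
\[
t_\xi\subseteq^*t_\eta\ \text{ for each }\xi<\eta,
\qquad\text{and}\qquad
\bigcup_{\xi\in c_\eta}t_\xi\subseteq^*t_\eta .
\]
\item[(c)] $\theta$ is \emph{$\kappa$-tame} if there are a guide $\vec c$ and a
club $E\subseteq\theta^+$ such that, for every $\vec c$-chain on a small set,
the sets $t_\xi$ with $\xi\in E$ fall into fewer than $\kappa$ classes of
$=^*$.
\end{enumerate}
\end{definition}

Club guides exist, because every limit $\eta<\theta^+$ has cofinality less than
$\theta$.

Consider a chain and a limit ordinal $\delta<\theta^+$. The chain
\emph{stabilizes below $\delta$} if there is $\eta<\delta$ such that
$t_\xi=^*t_\eta$ whenever $\eta\leq\xi<\delta$. A set
$h\subseteq\sigma\times x$ is \emph{dominated below $\delta$} if
$h\subseteq^*t_\eta$ for some $\eta<\delta$.

\begin{lemma}\label{lem:criterion}
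Let $\langle t_\xi:\xi<\theta^+\rangle$ be a $\vec c$-chain on $x$.
\begin{enumerate}
\item[(a)] If the chain does not stabilize below $\delta$ and $h$ is dominated
below $\delta$, then $t_\xi\not\subseteq h$ for all large enough $\xi<\delta$.
\item[(b)] Let $\rho\leq\kappa$ be an infinite regular cardinal and let
$E\subseteq\theta^+$ be club. If the chain stabilizes below every $\delta\in E$
of cofinality $\rho$, then the sets $t_\xi$ with $\xi\in E$ fall into fewer
than $\rho$ classes of $=^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h\subseteq^*t_\eta$ with $\eta<\delta$. There is $\zeta<\delta$ with
$t_\zeta\not\subseteq^*t_\eta$. For $\xi\geq\zeta$ we have
$t_\xi\not\subseteq^*t_\eta$, and so $t_\xi\not\subseteq h$.

(b) Otherwise there are at least $\rho$ ordinals $\xi\in E$ such that
$t_\xi\neq^*t_\eta$ for all $\eta\in E\cap\xi$. Let $\delta$ be the supremum of
the first $\rho$ of them. Then $\delta\in E$, $\cf(\delta)=\rho$, and the chain
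does not stabilize below $\delta$.
\end{proof}

The next proof is Shelah's club guessing argument for the existence of exact
upper bounds (see \cite[Section 2]{abraham-magidor}), applied to sets in place
of ordinal functions. Related uses of it appear in \cite{kms},
\cite{lh-covering} and \cite{sharon-viale}. It rests on the following theorem
of Shelah (\cite{shelah}, see also \cite[Section 2]{abraham-magidor}). For
every infinite cardinal $\nu$ there is a sequence
$\langle G_s:s\in S^{\nu^{+3}}_{\nu^+}\rangle$ such that $G_s$ is a club subset
of $s$ of order type $\nu^+$, and every club subset of $\nu^{+3}$ contains
some $G_s$.

\begin{lemma}\label{lem:guessing}
Let $\vec c$ be a club guide and let $\nu=|x|+\sigma$. Every $\vec c$-chain on
$x$ stabilizes below every $\delta<\theta^+$ of cofinality $\nu^{+4}$.
Consequently, if $\kappa$ is weakly inaccessible, then $\theta$ is
$\kappa$-tame.
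\end{lemma}

\begin{proof}
Suppose that the chain does not stabilize below $\delta$, and fix
$\langle G_s:s\in S^{\nu^{+3}}_{\nu^+}\rangle$ as above. We define an
increasing continuous sequence $\langle\xi_j:j<\nu^{+3}\rangle$ of ordinals
below $\delta$. Let $\xi_0=0$. Given $\xi_k$ for $k\leq j$, put
\[
h_{s,j}=\bigcup\{t_{\xi_k}:k\in G_s,\ k\leq j\}
\qquad (s\in S^{\nu^{+3}}_{\nu^+}).
\]
There are fewer than $\cf(\delta)$ indices $s$. So by
Lemma~\ref{lem:criterion}(a) we can choose $\xi_{j+1}\in(\xi_j,\delta)$ such
that, for every $s$ for which $h_{s,j}$ is dominated below $\delta$,
\begin{equation}\label{eq:escape}
t_\xi\not\subseteq h_{s,j}\quad\text{whenever }\xi_{j+1}\leq\xi<\delta .
\end{equation}

Let $\gamma=\sup_{j<\nu^{+3}}\xi_j$. Then $\gamma<\delta$, and
$\{j:\xi_j\in c_\gamma\}$ is club in $\nu^{+3}$. Fix $s$ such that this club
contains $G_s$. For every $j$,
\[
h_{s,j}\subseteq\bigcup_{\xi\in c_\gamma}t_\xi\subseteq^*t_\gamma ,
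\]
so $h_{s,j}$ is dominated below $\delta$. Let $j<j'$ belong to $G_s$. Then
$t_{\xi_{j'}}\subseteq h_{s,j'}$, whereas $t_{\xi_{j'}}\not\subseteq h_{s,j}$
by \eqref{eq:escape}. Thus $\langle h_{s,j}:j\in G_s\rangle$ is a strictly
increasing sequence of length $\nu^+$ of subsets of $\sigma\times x$. This is
impossible, since $|\sigma\times x|\leq\nu$.

If $\kappa$ is weakly inaccessible and $x$ is small, then $\nu^{+4}<\kappa$. By
Lemma~\ref{lem:criterion}(b), the guide $\vec c$ and the club $E=\theta^+$
witness that $\theta$ is $\kappa$-tame.
\end{proof}

At a successor cardinal there is no room for club guessing, and we use
reflection instead. The idea that simultaneous reflection at $\kappa$ controls
the points of cofinality $\kappa$ in $\theta^+$ is due to Sharon and Viale
\cite{sharon-viale}; see also \cite{lh-covering}.

\begin{lemma}\label{lem:reflection}
If $\SR(\kappa)$ is forceable, then $\theta$ is $\kappa$-tame.
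\end{lemma}

\begin{proof}
Let $\vec c$ be a club guide, and consider a $\vec c$-chain on a small set $x$.
By Lemma~\ref{lem:criterion}(b), with $E=\theta^+$, it suffices to show that
the chain stabilizes below each $\delta<\theta^+$ of cofinality $\kappa$. Let
$\langle\xi_j:j<\kappa\rangle$ be increasing, continuous and cofinal in
$\delta$. Stabilization below $\delta$ is absolute. So we may argue in a
generic extension in which $\kappa$ is regular and some $S$ witnesses
$\SR(\kappa)$. Each $c_\eta$, for $\eta$ limit, is still club in $\eta$ there.

For $p\in\sigma\times x$ let $S_p=\{j\in S:p\in t_{\xi_j}\}$, and let
\[
h=\{p\in\sigma\times x:S_p\text{ is stationary in }\kappa\}.
\]
As $h$ is small, there is $l<\kappa$ of uncountable cofinality such that
$S_p\cap l$ is stationary in $l$ for all $p\in h$. The set
$\{j<l:\xi_j\in c_{\xi_l}\}$ is club in $l$, so it meets each of these $S_p$.
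Hence
\[
h\subseteq\bigcup_{\xi\in c_{\xi_l}}t_\xi\subseteq^*t_{\xi_l},
\]
and $h$ is dominated below $\delta$.

On the other hand, the union of the sets $S_p$ with $p\notin h$ is
nonstationary. For every $j\in S$ outside this union we have
$t_{\xi_j}\subseteq h$. There are unboundedly many such $j$, so the chain
stabilizes below $\delta$ by Lemma~\ref{lem:criterion}(a).
\end{proof}

The third condition is a weak form of Shelah's approachability (see
\cite{eisworth}).

\begin{lemma}\label{lem:approach}
Suppose there are sets $b_\xi\subseteq\theta^+$ for $\xi<\theta^+$, each of
size less than $\theta$, and a club $E_0\subseteq\theta^+$, with the following
property. Every $\delta\in E_0$ of cofinality $\kappa$ has an unbounded subset
$X$ such that, for each $\beta<\delta$, there is $\xi<\delta$ with
$X\cap\beta\subseteq b_\xi$. Then $\theta$ is $\kappa$-tame. In particular,
this is so if $S^{\theta^+}_\kappa\in I[\theta^+]$.
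\end{lemma}

\begin{proof}
Choose an increasing $\pi:\theta^+\to\theta^+$ with $b_\xi\subseteq\pi(\xi)$.
Put $c_{\pi(\xi)}=b_\xi$, and put $c_\eta=\emptyset$ for $\eta$ outside the
range of $\pi$. Let $E$ be the set of members of $E_0$ which are closed
under $\pi$.

Suppose that a $\vec c$-chain on a small set $x$ does not stabilize below some
$\delta\in E$ of cofinality $\kappa$, and let $X\subseteq\delta$ be as in the
hypothesis. We choose $\beta_j\in X$ by recursion on $j<\kappa$. The set
$\{\beta_k:k<j\}$ is bounded in $\delta$, so it is contained in $c_\eta$ for
some $\eta<\delta$. Therefore $h_j=\bigcup_{k<j}t_{\beta_k}$ is dominated below
$\delta$. By Lemma~\ref{lem:criterion}(a) we can choose $\beta_j\in X$ with
$t_{\beta_j}\not\subseteq h_j$. Then $\langle h_j:j<\kappa\rangle$ is a
strictly increasing sequence of subsets of the small set $\sigma\times x$,
which is impossible. Now apply Lemma~\ref{lem:criterion}(b).

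If $S^{\theta^+}_\kappa\in I[\theta^+]$, then by definition there are bounded
sets $b_\xi\subseteq\theta^+$ and a club $E_0$ such that every $\delta\in E_0$
of cofinality $\kappa$ has an unbounded subset of order type $\kappa$, whose
proper initial segments all belong to $\{b_\xi:\xi<\delta\}$. Replacing each
$b_\xi$ which is not small by $\emptyset$, we obtain the hypothesis of the
lemma.
\end{proof}

\section{Covering models and their properties}\label{sec:models}

We begin with two known facts about $u(\kappa,\lambda)$, and include their
proofs. We use freely that $u(\kappa,\lambda)$ is weakly increasing in
$\lambda$, and that $u(\kappa,\lambda)\geq\lambda$ for $\lambda\geq\kappa$.

\begin{lemma}\label{lem:u-regular}
Let $\tau$ be a cardinal with $\cf(\tau)\geq\kappa$. If
$u(\kappa,\theta)\leq\theta^+$ for all cardinals $\theta$ with
$\kappa\leq\theta<\tau$, then $u(\kappa,\tau)=\tau$.
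\end{lemma}

\begin{proof}
Every small subset of $\tau$ is contained in some $\alpha<\tau$, and
$\Pk(\alpha)$ has a cofinal subset of size at most $|\alpha|^+\leq\tau$.
\end{proof}

\begin{lemma}[Shelah]\label{lem:cofinality}
Suppose that $\mu$ is the least cardinal $\geq\kappa$ with
$u(\kappa,\mu)>\mu^+$. Then $\mu>\kappa$ and $\cf(\mu)=\omega$.
\end{lemma}

\begin{proof}
Let $\sigma=\cf(\mu)$. By Lemma~\ref{lem:u-regular} we have $\sigma<\kappa$,
and so $\mu>\kappa$. Suppose that $\sigma>\omega$. By Shelah's representation
theorem (\cite[Chapter II]{shelah}, see also
\cite[Section 2]{abraham-magidor}), there are an increasing continuous sequence
$\langle\mu_i:i<\sigma\rangle$ of cardinals with limit $\mu$, and a family
$\{f_\alpha:\alpha<\mu^+\}$ which is cofinal in $\prod_{i<\sigma}\mu_i^+$ under
eventual domination. We may assume that $\mu_0\geq\kappa$.

For $i<\sigma$ let $\{z^i_\xi:\xi<\mu_i^+\}$ be cofinal in $\Pk(\mu_i)$. For
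$\alpha<\mu^+$ enumerate $\{z^i_\xi:\xi\leq f_\alpha(i)\}$ as
$\{w(\alpha,i,\zeta):\zeta<\mu_i\}$, allowing repetitions. For $k<\sigma$ put
\[
B(\alpha,k)=\bigcup\{w(\alpha,i,\zeta):k<i<\sigma,\ \zeta<\mu_k\}.
\]
This set has size at most $\mu_k$.

Let $x\subseteq\mu$ be small. There is $\alpha$ such that, for all large $i$,
we have $x\cap\mu_i\subseteq w(\alpha,i,\zeta_i)$ for some $\zeta_i<\mu_i$. If
$i$ is a limit ordinal, then $\zeta_i<\mu_k$ for some $k<i$. By Fodor's lemma
one $k$ works for unboundedly many $i$, and then $x\subseteq B(\alpha,k)$. Each
$\Pk(B(\alpha,k))$ has a cofinal subset of size less than $\mu$. Hence
$u(\kappa,\mu)\leq\mu^+$, a contradiction.
\end{proof}

For the rest of this section we assume that a cardinal $\mu$ as in
Lemma~\ref{lem:cofinality} exists. Let $\Theta=(2^{\mu^+})^+$, and fix a
well-ordering $\lhd$ of $H(\Theta)$.

\begin{definition}
A \emph{covering model} is an $A\prec(H(\Theta),\in,\lhd)$ such that
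$\kappa+1\subseteq A$, and every small subset of $A\cap\mu^+$ is contained in a
small set which belongs to $A$.
\end{definition}

Since $\kappa+1\subseteq A$, every element of $A$ of size at most $\kappa$ is a
subset of $A$.

\begin{lemma}\label{lem:models-exist}
Let $\tau$ be regular with $\kappa\leq\tau<\mu$. Every $B\subseteq H(\Theta)$
of size at most $\tau$ is a subset of a covering model of size $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:u-regular}, $u(\kappa,\tau)=\tau$. So there is an increasing
continuous chain $\langle A_j:j<\kappa\rangle$ of elementary submodels of size
$\tau$ such that $B\cup(\kappa+1)\subseteq A_0$, and $A_{j+1}$ includes a
cofinal subset of $\Pk(A_j\cap\mu^+)$. The union of the chain is a covering
model, because $\kappa$ is regular.
\end{proof}

A small subset of a covering model need not be an element of it. The next
definition describes a kind of information about such a subset which the model
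nevertheless contains.

\begin{definition}
An \emph{array} is a family of sets
$\YY=\langle Y(i,\xi):i<\sigma,\ \xi\in E\rangle$, where $0<\sigma<\kappa$ and
$E$ is a set of ordinals. The \emph{rank} of a set $z$ in $\YY$ is the least
$\xi\in E$ such that $z\subseteq Y(i,\xi)$ for some $i$, if there is such a
$\xi$. We let $R_{\YY}(x)$ be the set of ranks of subsets of $x$. The array is
\emph{sparse} if $R_{\YY}(x)$ is small whenever $x$ is small.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $A$ be a covering model and let $\YY\in A$ be a sparse array. If a small
set $z\subseteq A\cap\mu^+$ has rank $\xi$ in $\YY$, then $\xi\in A$, and
$Y(i,\xi)\in A$ for all $i<\sigma$.
\end{lemma}

\begin{proof}
Take a small $z'\in A$ with $z\subseteq z'$. The set $R_{\YY}(z')$ is definable
in $H(\Theta)$ from $\YY$ and $z'$, so it belongs to $A$. It is small, so it is
a subset of $A$, and it contains $\xi$. The last assertion follows since
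$\sigma\subseteq A$.
\end{proof}

\section{The strong tree property and cardinal arithmetic}\label{sec:main}

In this section we prove the following theorem, from which all the results
stated in the introduction will be deduced.

\begin{theorem}\label{thm:technical}
Let $\lambda\geq\kappa$ be regular. Assume that every $\kappa$-singular
cardinal below $\lambda$ is $\kappa$-tame and that $\TP(\kappa,\lambda)$ holds.
Then:
\begin{enumerate}
\item[(a)] $u(\kappa,\tau)=\tau$ and $\tau^{<\kappa}=\tau\cdot2^{<\kappa}$ for
every regular $\tau$ with $\kappa\leq\tau\leq\lambda$.
\item[(b)] $2^\theta=\theta^+$ for every singular strong limit $\theta$ with
$\kappa<\theta<\lambda$.
\end{enumerate}
\end{theorem}

In Subsections \ref{sub:arrays}, \ref{sub:traces} and \ref{sub:list} we assume
the following:
\begin{itemize}
\item $\mu$ is the least cardinal $\geq\kappa$ with $u(\kappa,\mu)>\mu^+$.
\item Every $\kappa$-singular cardinal $\theta\leq\mu$ is $\kappa$-tame.
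\end{itemize}
We first construct sparse arrays, then use them to count the traces of covering
models, and then build a thin list without a cofinal branch. The proofs are
completed in Subsection~\ref{sub:complete}.

\subsection{Sparse arrays}\label{sub:arrays}

Let $\theta\leq\mu$ be $\kappa$-singular, let $\sigma=\cf(\theta)$, and let
$\vec c$ and $E$ witness that $\theta$ is $\kappa$-tame. Fix an increasing
sequence $\langle\theta_i:i<\sigma\rangle$ of regular cardinals with limit
$\theta$ and with $\theta_0\geq\kappa$. For each $\eta<\theta^+$ fix a
$\subseteq$-increasing sequence $\langle K(i,\eta):i<\sigma\rangle$ such that
\begin{equation}\label{eq:K}
\bigcup_{i<\sigma}K(i,\eta)=\eta,\qquad |K(i,\eta)|\leq\theta_i,\qquad
c_\eta\subseteq K(i,\eta)\text{ for all large }i.
\end{equation}
This is possible because $|\eta|\leq\theta$ and $|c_\eta|<\theta$.

\begin{lemma}\label{lem:sparse}
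Suppose that sets $Y(i,\xi)$, for $i<\sigma$ and $\xi<\theta^+$, satisfy:
\begin{enumerate}
\item $Y(i,\xi)\subseteq Y(i',\xi)$ whenever $i<i'<\sigma$.
\item $Y(i,\xi)\subseteq Y(i,\eta)$ whenever $\xi\in K(i,\eta)$.
\end{enumerate}
Then, for every small $x$, the sets
\[
t^x_\xi=\{(i,p):i<\sigma,\ p\in x\cap Y(i,\xi)\}\qquad(\xi\in E)
\]
fall into fewer than $\kappa$ classes of $=^*$. Moreover, the array
$\langle Y(i,\xi):i<\sigma,\ \xi\in E\rangle$ is sparse.
\end{lemma}

\begin{proof}
Define $t^x_\xi$ by the same formula for all $\xi<\theta^+$. By (2) and
\eqref{eq:K} this is a $\vec c$-chain on $x$, which gives the first assertion.

Let $z\subseteq x$. By (1), $z\subseteq Y(i,\xi)$ holds for some $i$ if and
only if it holds for all large $i$. This depends only on the class of
$t^x_\xi$. So the rank of $z$, if it exists, is the least $\xi\in E$ for which
$t^x_\xi$ lies in a certain class. There are fewer than $\kappa$ such ordinals.
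\end{proof}

\begin{lemma}\label{lem:arrays}
Let $Z$ be a set with $\kappa<|Z|<\mu$. There is a sparse array of subsets of
$Z$, each of size less than $|Z|$, in which every small subset of $Z$ has a
rank.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a cardinal $\theta$.

If $\cf(\theta)\geq\kappa$, take the array with one row given by $Y(0,\xi)=\xi$
for $\xi<\theta$. The rank of a small set $z\subseteq\theta$ is
$\sup\{\alpha+1:\alpha\in z\}$. For $z\subseteq x\subseteq\theta$, this depends
only on the initial segment of $x$ generated by $z$. A small set of ordinals
has fewer than $\kappa$ initial segments, so the array is sparse.

Now suppose that $\cf(\theta)<\kappa$, and use the notation fixed above. By the
minimality of $\mu$ there is a cofinal subset $\{z_\eta:\eta<\theta^+\}$ of
$\Pk(\theta)$. Define by recursion on $\eta$
\[
Y(i,\eta)=z_\eta\cup\bigcup\{Y(i,\xi):\xi\in K(i,\eta)\}.
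\]
By induction, $|Y(i,\eta)|\leq\theta_i$, and (1) and (2) of
Lemma~\ref{lem:sparse} hold. So the restriction of this family to $E$ is a
sparse array. If $z\subseteq z_\xi$ and $\xi<\eta\in E$, then
$z\subseteq Y(i,\eta)$ for all large $i$. Hence every small subset of $\theta$
has a rank.
\end{proof}

\subsection{Traces of covering models}\label{sub:traces}

For $x\subseteq Z\subseteq\mu^+$ put
\[
\Tr(x,Z)=\{A\cap x:A\text{ is a covering model and }Z\in A\}.
\]
No bound is placed on the size of $A$, and $x$ is not required to belong
to $A$.

\begin{theorem}\label{thm:traces}
If $Z\subseteq\mu^+$, $|Z|<\mu$, and $x\subseteq Z$ is small, then $\Tr(x,Z)$
is small.
\end{theorem}

\begin{proof}
We use induction on $|Z|$, for all $Z$ and $x$ at once. If $|Z|\leq\kappa$,
then $Z\in A$ implies $Z\subseteq A$, and the only trace is $x$.

Suppose that $|Z|>\kappa$. Let
$\YY=\langle Y(i,\xi):i<\sigma,\ \xi\in E\rangle$ be the $\lhd$-least array as
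in Lemma~\ref{lem:arrays}. It is definable in $(H(\Theta),\in,\lhd)$ from $Z$
and $\kappa$. So this one array belongs to every covering model that has $Z$ as
an element.

Let $A$ be such a model and let $z=A\cap x$. Let $\xi\in R_{\YY}(x)$ be the
rank of $z$, and choose $i$ with $z\subseteq Y(i,\xi)$. By
Lemma~\ref{lem:rank}, $Y(i,\xi)\in A$. Also $z=A\cap(x\cap Y(i,\xi))$. This
shows that
\[
\Tr(x,Z)\subseteq\bigcup_{i<\sigma}\ \bigcup_{\xi\in R_{\YY}(x)}
\Tr\bigl(x\cap Y(i,\xi),\,Y(i,\xi)\bigr).
\]
Each set on the right is small by the induction hypothesis, since
$|Y(i,\xi)|<|Z|$. The index set is small, since $\YY$ is sparse. As $\kappa$ is
regular, the union is small.
\end{proof}

\subsection{The final list}\label{sub:list}

The proof of Lemma~\ref{lem:arrays} does not work at $\mu$, where $\mu^+$ small
sets are no longer enough to cover all small sets. We therefore build the array
and the models together, so that each model contains the part of the array
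constructed before it.

By Lemma~\ref{lem:cofinality}, $\mu$ is $\kappa$-singular of cofinality
$\omega$. Fix $\vec c$, $E$ and $K(n,\beta)$ as in Subsection~\ref{sub:arrays}
for $\theta=\mu$, and write $\mu_n$ for $\theta_n$. By recursion on
$\beta<\mu^+$, and for each $\beta$ by recursion on $n<\omega$, we choose
covering models $A(n,\beta)$ of size $\mu_n$. With the notation
\[
Y(n,\beta)=A(n,\beta)\cap\mu^+,\qquad
\YY_\beta=\langle Y(m,\xi):m<\omega,\ \xi\in E\cap\beta\rangle,
\]
we require that:
\begin{enumerate}
\item[(i)] $\beta$ and $\YY_\beta$ are elements of $A(n,\beta)$.
\item[(ii)] $Y(m,\beta)\subseteq A(n,\beta)$ for all $m<n$.
\item[(iii)] $Y(n,\xi)\subseteq A(n,\beta)$ for all $\xi\in K(n,\beta)$.
\end{enumerate}
At most $\mu_n$ objects have to be put into $A(n,\beta)$, so the choice is
possible by Lemma~\ref{lem:models-exist}. By (i) and (iii) we have
$K(n,\beta)\subseteq Y(n,\beta)$, and hence
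\begin{equation}\label{eq:cover}
\beta\subseteq\bigcup_{n<\omega}Y(n,\beta).
\end{equation}
By (ii) and (iii), Lemma~\ref{lem:sparse} applies. So the array
$\YY=\langle Y(n,\beta):n<\omega,\ \beta\in E\rangle$ is sparse. Each
$\YY_\beta$ is sparse as well, because
$R_{\YY_\beta}(x)=R_{\YY}(x)\cap\beta$.

\begin{lemma}\label{lem:sections}
For every small $x\subseteq\mu^+$, the set
\[
T_x=\{x\cap Y(n,\beta):n<\omega,\ \beta\in E\}
\]
is small.
\end{lemma}

\begin{proof}
Let $z=x\cap Y(n,\beta)$, where $\beta\in E$. Then $z$ has a rank
$\xi\leq\beta$ in $\YY$, and $\xi\in R_{\YY}(x)$.

If $\xi=\beta$, then $(n,\beta)$ belongs to the small set
$\omega\times R_{\YY}(x)$. So fewer than $\kappa$ sets $z$ arise in this way.

Suppose that $\xi<\beta$. Then $\xi$ is also the rank of $z$ in $\YY_\beta$,
which is a sparse array belonging to $A(n,\beta)$. Choose $m$ with
$z\subseteq Y(m,\xi)$. By Lemma~\ref{lem:rank}, $Y(m,\xi)\in A(n,\beta)$. Since
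$z=A(n,\beta)\cap(x\cap Y(m,\xi))$, we get
\[
z\in\Tr\bigl(x\cap Y(m,\xi),\,Y(m,\xi)\bigr).
\]
This set is small by Theorem~\ref{thm:traces}, as $|Y(m,\xi)|\leq\mu_m<\mu$.
The pair $(m,\xi)$ again belongs to $\omega\times R_{\YY}(x)$. So fewer than
$\kappa$ sets $z$ arise in this way too.
\end{proof}

We can now define the list. For $\beta\in E$ let
\[
D_\beta=\{(n,\alpha)\in\omega\times\mu^+:\alpha\in Y(n,\beta)\}.
\]
For a small set $y\subseteq\omega\times\mu^+$, let $\beta(y)$ be the least
$\beta\in E$ with $y\subseteq\omega\times\beta$, and put
\[
d_y=D_{\beta(y)}\cap y .
\]

\begin{lemma}\label{lem:thin}
The list $\langle d_y:y\in\Pk(\omega\times\mu^+)\rangle$ is thin.
\end{lemma}

\begin{proof}
Given $y$, choose a small $x\subseteq\mu^+$ with $y\subseteq\omega\times x$.
Every member of the level at $y$ has the form $t^x_\beta\cap y$ for some
$\beta\in E$, where $t^x_\beta=D_\beta\cap(\omega\times x)$. So it suffices to
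show that $\{t^x_\beta:\beta\in E\}$ is small.

By Lemma~\ref{lem:sparse}, these sets fall into fewer than $\kappa$ classes of
$=^*$. The set $t^x_\beta$ is determined by the sequence
$\langle x\cap Y(n,\beta):n<\omega\rangle$ of members of $T_x$. Within one
class, these sequences differ from a fixed one at only finitely many places.
Hence each class contains at most $|T_x|+\aleph_0$ of the sets $t^x_\beta$.
This is less than $\kappa$ by Lemma~\ref{lem:sections}.
\end{proof}

\begin{lemma}\label{lem:nobranch}
The list $\langle d_y:y\in\Pk(\omega\times\mu^+)\rangle$ has no cofinal branch.
\end{lemma}

\begin{proof}
Suppose that $b$ is a cofinal branch. Then for every small
$y\subseteq\omega\times\mu^+$ there is $\beta\in E$ such that
\begin{equation}\label{eq:branch}
y\subseteq\omega\times\beta\qquad\text{and}\qquad b\cap y=D_\beta\cap y .
\end{equation}
Take $y=\omega\times\{\alpha\}$. By \eqref{eq:cover} and \eqref{eq:branch},
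there is $n$ with $(n,\alpha)\in b$. Since this holds for every $\alpha<\mu^+$,
we can fix $n$ such that $X=\{\alpha:(n,\alpha)\in b\}$ has size $\mu^+$.

If $x\subseteq X$ is small, then \eqref{eq:branch} for $y=\{n\}\times x$ gives
$\beta\in E$ with $x\subseteq Y(n,\beta)$. By Lemma~\ref{lem:u-regular}, each
$\Pk(X\cap Y(n,\beta))$ has a cofinal subset of size at most $\mu_n$. The union
of these subsets, over all $\beta\in E$, is cofinal in $\Pk(X)$. Therefore
\[
u(\kappa,\mu)\leq u(\kappa,\mu^+)\leq\mu^+\cdot\mu_n=\mu^+,
\]
contrary to the choice of $\mu$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{sub:complete}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
Suppose that $u(\kappa,\mu)>\mu^+$ for some cardinal $\mu$ with
$\kappa\leq\mu<\lambda$, and take the least one. The assumptions of the last
three subsections hold. Identifying $\omega\times\mu^+$ with a set
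$Z\subseteq\lambda$, Lemmas \ref{lem:thin} and \ref{lem:nobranch} give a thin
$\Pk(Z)$-list $\langle d_y\rangle$ without a cofinal branch. Consider the list
$\langle d_{y\cap Z}:y\in\Pk(\lambda)\rangle$. Its level at $y$ is contained in
the level of the original list at $y\cap Z$. So it is thin, and if $b$ were a
cofinal branch through it, then $b\cap Z$ would be a cofinal branch through the
original list. This contradicts $\TP(\kappa,\lambda)$.

Thus $u(\kappa,\theta)\leq\theta^+$ whenever $\kappa\leq\theta<\lambda$. By
Lemma~\ref{lem:u-regular}, $u(\kappa,\tau)=\tau$ for all regular $\tau$ with
$\kappa\leq\tau\leq\lambda$. A small set has at most $2^{<\kappa}$ subsets, so
$\tau^{<\kappa}=\tau\cdot2^{<\kappa}$. This proves (a).

Let $\theta$ be a singular strong limit with $\kappa<\theta<\lambda$. If
$\cf(\theta)=\omega$, then by (a)
\[
2^\theta=\theta^{\aleph_0}\leq\theta^+\cdot2^{<\kappa}=\theta^+ .
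\]
If $\cf(\theta)>\omega$, then the strong limit cardinals of cofinality $\omega$
between $\kappa$ and $\theta$ form a stationary subset of $\theta$, and each
such cardinal $\rho$ satisfies $2^\rho=\rho^+$. By Silver's theorem
\cite[Chapter 8]{jech}, it follows that $2^\theta=\theta^+$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:guessing} or Lemma~\ref{lem:reflection}, every
$\kappa$-singular cardinal is $\kappa$-tame. Apply
Theorem~\ref{thm:technical}, taking $\lambda=\theta^+$ for part (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aleph2}]
If $\cf(\theta)=\omega$ and $2^{\aleph_0}<\theta$, then
Theorem~\ref{thm:main}(a) gives
\[
\theta^{\aleph_0}\leq u(\aleph_2,\theta^+)\cdot\aleph_1^{\aleph_0}
=\theta^+\cdot2^{\aleph_0}=\theta^+ .
\]
By Silver's theorem \cite[Theorem 8.13]{jech}, the case of cofinality $\omega$
implies the general one.
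\end{proof}

\section{The strong tree property at former strongly compact cardinals}
\label{sec:inner}

In this section we prove Theorem~\ref{thm:inner}. Let $\kappa$, $\lambda$ and
$M$ be as in its statement. By Theorem~\ref{thm:technical}, it is enough to
prove the following.

\begin{lemma}
Every $\kappa$-singular cardinal $\theta<\lambda$ is $\kappa$-tame.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:approach}. Let
$\Lambda=(\theta^+)^V$. Then $\kappa<\Lambda\leq\lambda$, and $\Lambda$ is
regular in $M$.

Work in $M$. By Solovay's theorem, $\tau^{<\kappa}=\tau$ for every regular
$\tau\geq\kappa$. So for every cardinal $\rho\geq\kappa$ we have
$\rho^{<\kappa}\leq\rho^+$, and $\rho^{<\kappa}=\rho$ if
$\cf(\rho)\geq\kappa$. It follows that there are $\varepsilon<\kappa$ and sets
$B(i,\beta)$, for $i<\varepsilon$ and $\beta<\Lambda$, such that
\[
\beta=\bigcup_{i<\varepsilon}B(i,\beta)
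\qquad\text{and}\qquad |\Pk(B(i,\beta))|<\Lambda .
\]
Indeed, if $\Lambda=\rho^+$ with $\cf(\rho)<\kappa$, take
$\varepsilon=\cf(\rho)$ and split each $\beta$ into sets of size less than
$\rho$. Otherwise take $\varepsilon=1$ and $B(0,\beta)=\beta$. Enumerate
$\Pk(\Lambda)$ as $\{b_\xi:\xi<\Lambda\}$. Let $E_0$ be the club of all
$\delta<\Lambda$ such that
\[
\Pk(B(i,\beta))\subseteq\{b_\xi:\xi<\delta\}
\quad\text{for all }i<\varepsilon\text{ and }\beta<\delta .
\]

Let $\delta\in E_0$ have cofinality $\kappa$ in $V$. Then
$\cf^M(\delta)\geq\kappa$. Still working in $M$, extend the filter generated by
the final segments of $\delta$ to a $\kappa$-complete ultrafilter $U$. For each
$\alpha<\delta$ there is $i(\alpha)<\varepsilon$ with
\[
\{\beta<\delta:\alpha\in B(i(\alpha),\beta)\}\in U .
\]
Fix $i$ such that $Z=\{\alpha<\delta:i(\alpha)=i\}$ is unbounded in $\delta$.
By the completeness of $U$, every member of $\Pk(Z)^M$ is contained in
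$B(i,\beta)$ for some $\beta<\delta$. Hence it equals $b_\xi$ for some
$\xi<\delta$. Define $g\in M$ by $g(\alpha)=\min(Z\setminus\alpha)$ for
$\alpha<\delta$.

Now return to $V$. Let $X_0$ be an unbounded subset of $\delta$ as in the
hypothesis of Theorem~\ref{thm:inner}, and let $X=g[X_0]$. Then $X$ is
unbounded in $\delta$. Given $\beta<\delta$, choose $w\in\Pk(\delta)^M$ with
$X_0\cap\beta\subseteq w$. Since $g(\alpha)\geq\alpha$ for all $\alpha$,
\[
X\cap\beta\subseteq g[w]\in\Pk(Z)^M .
\]
So $X\cap\beta\subseteq b_\xi$ for some $\xi<\delta$, as required.
\end{proof}

\section{The strong tree property at all regular even cardinals}
\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\rho>\kappa$ be a singular strong limit cardinal. Then $\rho^{++}$ is a
regular even cardinal, so it has the tree property. By Specker's theorem,
$2^\rho>\rho^+$. Since $\TP(\kappa,\rho^+)$ holds,
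Theorem~\ref{thm:technical} shows that some $\kappa$-singular cardinal
$\theta\leq\rho$ is not $\kappa$-tame. Now (a) follows from
Lemma~\ref{lem:guessing}, (b) from Lemma~\ref{lem:reflection}, and (c) from
Lemma~\ref{lem:approach}. The last assertion follows from (a) and (b), because
$\aleph_2$ and all weakly inaccessible cardinals are regular and even.
\end{proof}

Apart from the strong tree property at $\kappa$, this proof uses the tree
property only at the double successor of one singular strong limit
above $\kappa$.

\begin{remark}\label{rem:limit}
The counting of traces cannot be done at every successor cardinal in $\ZFC$
alone. Let $\kappa=\nu^+$, let $\theta$ be $\kappa$-singular, and suppose that
Chang's conjecture $(\theta^+,\theta)\twoheadrightarrow(\nu^+,\nu)$ holds.
Eskew and Hayut \cite{eskew-hayut} showed this to be consistent relative to
large cardinals, for example with $\nu=\aleph_\omega$ and
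$\theta=\aleph_{\omega\cdot2}$.

Let $\mathcal F$ be a family of subsets of $\theta$, each of size less than
$\theta$, such that every small subset of $\theta$ is contained in a member of
$\mathcal F$. Then $|\mathcal F|>\theta$. Otherwise we could divide
$\mathcal F$ into $\cf(\theta)$ parts, each with union of size less than
$\theta$, and choose one point outside each union. So let $Y_\xi$, for
$\xi<\theta^+$, be distinct members of $\mathcal F$. By Chang's conjecture
there is $N\subseteq\theta^+$ with $|N|=\kappa$ and $|N\cap\theta|=\nu$, which
is closed under a function choosing a point in the symmetric difference of
$Y_\xi$ and $Y_\eta$ for $\xi\neq\eta$. Then $\mathcal F$ has at least $\kappa$
traces on the small set $N\cap\theta$.

This is an obstacle to the method only. We do not know a model in which $\SCH$
fails above a cardinal with the strong tree property.
\end{remark}

\end{document}
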